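# Risk asymptotics and optimal bandwidths for highest-density regions under minimal bandwidth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the leading term of the risk of the kernel estimator of a highest-density region (HDR), in every dimension, for all bandwidth matrices $H$ with $H\to0$ and $n|H|^{1/2}\to\infty$. The kernel need not be smooth or bounded. In one dimension there is a phase transition: the formula of Samworth and Wand holds when $nh^3\to\infty$, fails when $nh^3\to0$, and is replaced in between by a functional of stationary Gaussian processes. We then show that an asymptotically optimal bandwidth matrix always exists and is unique, as conjectured by Samworth and Wand and by Doss and Weng. A data-driven bandwidth attains the minimal risk with no further assumption on the density.

## 1. Introduction

A highest-density region (HDR) is the set on which a density exceeds a threshold, the threshold being chosen to give the set a prescribed probability [Hyndman (1996)]. The usual estimator is the HDR of a kernel density estimate. To choose its bandwidth one needs to know how the risk depends on it. This is delicate because the threshold and the density are estimated from the same data, and their errors interact.

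The standard normal density shows what can happen. With sample size $n$ and bandwidth $h$, the risk multiplied by $(nh)^{1/2}$ tends to a constant when $n^{-1/3}\ll h\ll n^{-1/5}$. We shall see that it tends to $\sqrt2$ times that constant when $n^{-1}\ll h\ll n^{-1/3}$. Informally, mistakes occur in a layer of width $(nh)^{-1/2}$ around the boundary of the HDR. If the layer is narrower than $h$, the noise is nearly constant across it and the estimated threshold cancels part of it. If the layer is wider than $h$, the noise averages out of the threshold and nothing is cancelled.

In this article we prove a single risk approximation that covers both regimes, the transition between them, and all dimensions $d$. We use it to settle the existence and uniqueness of the optimal bandwidth, and to show that the optimal risk can be attained from the data.

Rates of convergence for level set estimation are given by Polonik (1995), Tsybakov (1997) and Rigollet and Vert (2009), and for conformal HDRs by Ohn (2026). Limit theorems for the loss appear in Cadre (2006), Mason and Polonik (2009) and Cadre, Pelletier and Pudlo (2013). Qiao (2020) expands the risk when the threshold is known. The closest results to ours are the two existing expansions with an estimated threshold. Samworth and Wand (2010, Theorem 1) treat $d=1$ under $nh^4/\sqrt{\log(1/h)}\to\infty$. Doss and Weng (2018, Theorem 2.2) treat $d\ge2$. They require, among other things, that all eigenvalues of the bandwidth matrix have a common order $h^2$, with $nh^{d+2}/\log(1/h)\to\infty$ and $h=O(n^{-1/(d+4)})$. Both proofs need a differentiable kernel and a uniformly consistent estimate of the gradient. Both papers prove uniqueness of the optimal bandwidth under symmetry assumptions, and conjecture that it holds much more generally.

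Section 2 contains the risk approximation and its consequences for the optimal bandwidth. Section 3 treats data-driven bandwidths. All proofs are in the Appendix.

## 2. Asymptotic risk results

Fix $\tau\in(0,1)$. For a density $p$ on $\mathbb R^d$, put $\psi_p(y)=\int p\,1_{\{p\ge y\}}$ and $f_\tau(p)=\inf\{y>0:\psi_p(y)\le1-\tau\}$. Then $0<f_\tau(p)<\infty$, and since $\psi_p$ is nonincreasing and left continuous,
$$
\int p\,1_{\{p>f_\tau(p)\}}\le1-\tau\le\int p\,1_{\{p\ge f_\tau(p)\}}.\tag{2.1}
$$
Let $X_1,\dots,X_n$ be independent with density $f$. Write $f_\tau=f_\tau(f)$, $R_\tau=\{f\ge f_\tau\}$ and $S=\{f=f_\tau\}$. For a symmetric positive definite matrix $H$ with determinant $|H|$, let
$$
\hat f_H(x)=\frac1n\sum_{i=1}^nK_H(x-X_i),\qquad K_H(x)=|H|^{-1/2}K(H^{-1/2}x).
$$
When $d=1$ we write $H=h^2$. The estimator of $R_\tau$ is $\hat R_{H,\tau}=\{\hat f_H\ge f_\tau(\hat f_H)\}$, and its risk is
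$$
r_n(H)=\mathbb E\,\mu_f(\hat R_{H,\tau}\triangle R_\tau),\qquad \mu_f(A)=\int_Af .
$$
We use two conditions.

**(A1):** $f$ is uniformly continuous on $\mathbb R^d$ and twice continuously differentiable in a neighborhood of $S$. Either $\nabla f\neq0$ on $S$, or $d\ge3$ and the Hessian $\nabla^2f$ is nonsingular at each point of $S$ where $\nabla f=0$.

**(A2):** $K$ is a probability density with $R(K)=\int K^2<\infty$, $\int zK(z)\,dz=0$ and $\int zz^TK(z)\,dz=\mu_2(K)I$, where $\mu_2(K)<\infty$.

These follow from the conditions of Samworth and Wand when $d=1$, and from those of Doss and Weng when $d\ge2$. No derivatives of $f$ are needed away from $S$. For $d\ge3$, a uniformly continuous $C^2$ density whose critical points in $\{f>0\}$ are nondegenerate satisfies (A1) for every $\tau$, including the values at which components of the HDR merge.

Let $\nu$ be the measure on $S\cap\{\nabla f\ne0\}$ with density $1/|\nabla f|$ relative to surface measure, which is counting measure when $d=1$. We show below that $W=\nu(S)$ lies in $(0,\infty)$. Put $\Gamma=\int\nabla f\,\nabla f^T\,d\nu$ and
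$$
s=\Big\{\frac{f_\tau R(K)}{n|H|^{1/2}}\Big\}^{1/2},\qquad b_H(x)=\tfrac12\mu_2(K)\operatorname{tr}\{H\nabla^2f(x)\},
$$
$$
\beta_H(x)=b_H(x)-\frac1W\int b_H\,d\nu+\frac{\mu_2(K)\operatorname{tr}(H\Gamma)}{2f_\tau W}.
$$
Let $\rho(v)=R(K)^{-1}\int K(z)K(z+v)\,dz$. This is an even, continuous correlation function that vanishes at infinity. Throughout, $Z$ is standard normal, with density $\phi$ and distribution function $\Phi$.

When $d=1$, we have $S=\{x_1,\dots,x_m\}$ with $m\ge2$. Put $w_j=1/|f'(x_j)|$ and $p_j=w_j/W$. Let $G_1,\dots,G_m$ be independent, measurable, centered stationary Gaussian processes on $\mathbb R$ with covariance function $\rho$. For $0\le a<\infty$, define
$$
\Delta_j(a)=\sum_{k=1}^mp_k\int_{-\infty}^\infty\big[1_{\{u\ge0\}}-1_{\{u+G_k(aw_ku)\ge G_j(0)\}}\big]\,du,\tag{2.2}
$$
and set $\Delta_j(\infty)=G_j(0)$. Each integrand is nonzero with probability at most $\min(1,4/u^2)$, so $\Delta_j(a)$ is well defined and integrable.

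**Theorem 1.** *Assume (A1) and (A2). As $s+\operatorname{tr}H\to0$,*
$$
r_n(H)=\{1+o(1)\}\,f_\tau\int_S\mathbb E\,\big|s\Delta_x+\beta_H(x)\big|\,\nu(dx),\tag{2.3}
$$
*where $\Delta_x=Z$ if $d\ge2$, and $\Delta_{x_j}=\Delta_j(s/h)$ if $d=1$. Both sides have exact order $s+\operatorname{tr}H$. If $d\ge2$, then also $\mu_f(\hat R_{H,\tau}\triangle R_\tau)/r_n(H)\to1$ in $L^1$.*

The statement is uniform in the bandwidth: the relative error is arbitrarily small for all pairs $(n,H)$ with $s+\operatorname{tr}H$ small enough. The condition $s+\operatorname{tr}H\to0$ says only that $H\to0$ and $n|H|^{1/2}\to\infty$. In particular, the eigenvalues of $H$ may have different orders.

In these regimes the estimated boundary need not resemble $S$, and the proof makes no use of its geometry. We integrate pointwise normal approximations, as Devroye and Györfi (1985) do for the $L^1$ risk and Cadre (2006) and Qiao (2020) do for a known threshold. The estimated threshold is handled through the monotone function $\psi_{\hat f_H}$, using only second moments and finite-dimensional limits.

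### 2.1. The range of validity of the Gaussian approximations

The proof shows that $a\mapsto\Delta_j(a)$ is continuous from $[0,\infty]$ to $L^1$. Directly from (2.2), $\Delta_j(0)=G_j(0)-\sum_kp_kG_k(0)$, which is normal with variance
$$
v_j^2=1-2p_j+\sum_kp_k^2>0 .
$$
Also $h^2=o(s)$ when $d=1$ and $nh^3$ is bounded. With
$$
\gamma(s,b)=\mathbb E|sZ+b|=2s\phi(b/s)+b\{2\Phi(b/s)-1\},
$$
these observations turn Theorem 1 into the following statement.

**Corollary 2.** *Assume (A1) and (A2), and let $H\to0$ and $n|H|^{1/2}\to\infty$. If $d\ge2$, then $r_n(H)\sim f_\tau\int\gamma(s,\beta_H)\,d\nu$. If $d=1$, then*
$$
r_n(h^2)\sim\begin{cases}
f_\tau\sum_jw_j\,\gamma\big(v_js,\beta_H(x_j)\big),& nh^3\to\infty,\\[3pt]
f_\tau s\sum_jw_j\,\mathbb E\big|\Delta_j\big(\sqrt{f_\tau R(K)/\ell}\,\big)\big|,& nh^3\to\ell\in(0,\infty),\\[3pt]
f_\tau sW\sqrt{2/\pi},& nh^3\to0.
\end{cases}
$$

By the divergence theorem, the formula for $d\ge2$ agrees with that of Doss and Weng under their conditions. The first formula for $d=1$ is that of Samworth and Wand, whose condition on $nh^4$ is thus replaced by $nh^3\to\infty$.

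The exponent 3 cannot be lowered. When $nh^3\to0$, the ratio of the true risk to their formula tends to
$$
\Big(\sum_jp_jv_j\Big)^{-1}\ge\Big(1-\sum_jp_j^2\Big)^{-1/2}>1,
$$
by Jensen's inequality. The limit is $\sqrt2$ for a symmetric unimodal density.

### 2.2. The optimal bandwidth

Put $v_x=1$ if $d\ge2$, and $v_{x_j}=v_j$ if $d=1$. For positive definite $B$, define the asymptotic risk
$$
\mathrm{AR}(B)=f_\tau\int_S\gamma\big(v_x\{f_\tau R(K)\}^{1/2}|B|^{-1/4},\,\beta_B(x)\big)\,\nu(dx).\tag{2.4}
$$

**Theorem 3.** *Assume (A1) and (A2). There is a $\delta>0$ for which the following hold. If $f>0$ everywhere, they hold for every finite $\delta>0$.*

*(a) There are $0<\kappa<C<\infty$ such that, for all large $n$ and all $H$ with $\operatorname{tr}H\le\delta$,*
$$
\kappa\min(1,s+\operatorname{tr}H)\le r_n(H)\le C\min(1,s+\operatorname{tr}H).
$$

*(b) $\mathrm{AR}$ is strictly convex on the positive definite matrices and has a unique minimizer $B_{\rm opt}$.*

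*(c) The minimal risk $r_n^*=\inf_{\operatorname{tr}H\le\delta}r_n(H)$ satisfies $r_n^*\sim n^{-2/(d+4)}\mathrm{AR}(B_{\rm opt})$. A sequence with $\operatorname{tr}H_n\le\delta$ has $r_n(H_n)/r_n^*\to1$ if and only if $n^{2/(d+4)}H_n\to B_{\rm opt}$.*

*Parts (b) and (c) also hold within the diagonal matrices, and within the multiples of the identity.*

By (a), among bandwidths with $\operatorname{tr}H\le\delta$, the hypothesis of Theorem 1 is necessary for the risk to tend to zero. This parallels the characterization of $L^1$ consistency by Devroye (1983).

Parts (b) and (c) prove the conjecture that precedes Corollary 2 of Samworth and Wand (2010), and the HDR case of the conjecture that follows Corollary 2.2 of Doss and Weng (2018). A minimizer exists because $\int\beta_B\,d\nu$ is a positive multiple of $\operatorname{tr}(B\Gamma)$. Smoothing always moves mass out of $R_\tau$, so no shape of bandwidth matrix removes the bias. The corresponding scalar minimization for the $L^1$ risk of a density estimate was solved by Hall and Wand (1988).

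## 3. Bandwidth selection

Under additional smoothness, Samworth and Wand (2010, Theorems 3 and 4) study the convergence of a plug-in bandwidth and of the estimated asymptotic risk. Our next result concerns the actual risk of the region computed with a selected bandwidth. The same sample is used for both. We add one condition, which the Gaussian kernel satisfies.

**(A3):** $K$ is infinitely differentiable, and $K$ and all its derivatives decay faster than any power.

**Theorem 4.** *Assume (A1)–(A3). Let $\hat H=n^{-2/(d+4)}\hat B$, where $\hat B$ is a positive definite function of the data such that, for every $\eta>0$,*
$$
\mathbb P(\|\hat B-B_{\rm opt}\|>\eta)=o(n^{-2/(d+4)}).\tag{3.1}
$$
*Then $\mathbb E\,\mu_f(\hat R_{\hat H,\tau}\triangle R_\tau)/r_n^*\to1$. The selector of Section 3.1 satisfies (3.1).*

### 3.1. A selector that attains the minimal risk

Following Cadre (2006), we estimate surface integrals by integrals over a thin band.

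1. Let $\tilde c=f_\tau(\hat f_H)$ with $H=n^{-2/(d+4)}I$.
2. Let $\tilde f$ be the kernel estimator with bandwidth matrix $h_0^2I$, where $h_0=n^{-1/(4d+8)}$. Its kernel $L$ is a symmetric, compactly supported, infinitely differentiable density.
3. With $t_n=1/\log n$, let $\tilde\nu$ be $(2t_n)^{-1}$ times Lebesgue measure on the band $\{|\tilde f-\tilde c|\le t_n\}$.
4. Form $\widehat{\mathrm{AR}}$ by substituting $(\tilde c,\tilde\nu,\nabla\tilde f,\nabla^2\tilde f)$ for $(f_\tau,\nu,\nabla f,\nabla^2f)$ throughout the definition of $\mathrm{AR}$. When $d=1$, the components of the band play the role of the $x_j$, and their shares of the mass of $\tilde\nu$ replace the $p_j$.
5. Let $\hat B$ minimize the convex function $\widehat{\mathrm{AR}}$. If this function is undefined or has no unique minimizer, put $\hat B=I$.

The pilot choices are made to keep the proof short, and we make no claim about their finite-sample performance. We also give no rate for the remainder in (2.3), and we do not treat critical levels when $d\le2$.

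## Appendix: Proofs

Write $c=f_\tau$, $R=R_\tau$, $\hat f=\hat f_H$, $\hat c=f_\tau(\hat f)$, $\hat R=\hat R_{H,\tau}$ and $\hat\psi=\psi_{\hat f}$. Lebesgue measure is $\lambda$, and $\Lambda(t)=\{|f-c|\le t\}$. The positive constants $C$ and $\kappa$ may change from line to line.

A uniformly continuous density is bounded and vanishes at infinity. Hence $R$ and $S$ are compact. We may fix $t_0\in(0,c/3]$ such that $U=\Lambda(t_0)$ is a compact subset of an open set on which $f$ is $C^2$.

### Proof of Theorem 1

Take a sequence of pairs $(n,H)$ with $\varepsilon=s+\operatorname{tr}H\to0$, which forces $n\to\infty$. By passing to subsequences, we may suppose that
$$
s/\varepsilon\to\sigma,\qquad H/\varepsilon\to B,\qquad\sigma+\operatorname{tr}B=1.
$$
When $d=1$ we also suppose that $s/h\to a\in[0,\infty]$. Then $\varepsilon/h\to a$, and $a>0$ implies $\sigma=1$ and $B=0$.

Put $q=\mu_2(K)\operatorname{tr}(B\Gamma)/(2cW)$ and $\theta=W^{-1}\int b_B\,d\nu-q$, so that $\beta_B=b_B-\theta$. Let $\Xi_x=\sigma Z+\beta_B(x)$ if $d\ge2$, and $\Xi_{x_j}=\sigma\Delta_j(a)+\beta_B(x_j)$ if $d=1$. Steps 1–7 prove that
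$$
r_n(H)/\varepsilon\to A:=c\int\mathbb E|\Xi_x|\,\nu(dx).\tag{A.1}
$$
Step 8 shows that the approximation in (2.3), divided by $\varepsilon$, has the same limit, and that $A>0$.

**Step 1.** We first describe Lebesgue measure near $S$. Fix $M>0$. We claim that, for bounded continuous $F$ and $t\downarrow0$,
$$
\frac1t\int_{\Lambda(Mt)}F\Big(x,\frac{f(x)-c}t\Big)dx\to\int_S\int_{-M}^MF(x,u)\,du\,\nu(dx).\tag{A.2}
$$
Near a point of $S$ where, say, $\partial_df\ne0$, use the first $d-1$ coordinates $x'$ and the value of $f$ as new coordinates. The Jacobian $1/|\partial_df|$ is continuous, and on $S$ the measure $dx'/|\partial_df|$ is $\nu$. A partition of unity gives (A.2) when $F$ vanishes near the critical points in $S$.

There are finitely many such points. Let $x_0$ be one of them, so that $d\ge3$. As $r\downarrow0$, the functions $f_r(z)=r^{-2}\{f(x_0+rz)-c\}$ converge in $C^1$ on bounded sets to a nondegenerate quadratic form. The annulus $\{1/2\le|z|\le1\}$ is therefore covered by finitely many cubes, on each of which one partial derivative of $f_r$ is bounded away from zero for all small $r$. By Fubini's theorem, the part of the annulus where $|f_r|\le\eta$ has measure at most $C\eta$, for all $\eta>0$. Thus
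$$
\lambda\big(\Lambda(Mt)\cap\{r/2\le|x-x_0|\le r\}\big)\le CMt\,r^{d-2}.
$$
Summing over dyadic radii shows that a small ball of radius $r$ about $x_0$ has mass at most $CMr^{d-2}$ for the measure on the left of (A.2), uniformly in $t$. By the case already proved, the same bound holds on the right. This proves (A.2) and $W<\infty$.

It follows that $\lambda(S)=0$, so $\mu_f(R)=1-\tau$ by (2.1). The set $S$ separates the nonempty open sets $\{f>c\}$ and $\{f<c\}$. It is therefore nonempty, and infinite if $d\ge2$. So it contains a noncritical point, and $W>0$. After reducing $t_0$, (A.2) gives, for $0<t\le t_0$,
$$
\lambda(\Lambda(t))\le Ct,\qquad\lambda\{c\le f\le c+t\}\ge\kappa t,\qquad\lambda\{c-t\le f<c\}\ge\kappa t.\tag{A.3}
$$

Given a sequence $t\to0$, write $y_n\rightsquigarrow(x,u)$ if $y_n\to x$ and $\{f(y_n)-c\}/t\to u$. We use (A.2) in the following form.

$(*)$ *Let $F_n$ be uniformly bounded measurable functions. Suppose that, for $\nu\otimes\lambda$-almost every $(x,u)$, we have $F_n(y_n)\to F(x,u)$ whenever $y_n\rightsquigarrow(x,u)$. Then $t^{-1}\int_{\Lambda(Mt)}F_n\to\int_S\int_{-M}^MF\,du\,d\nu$. The same holds for double integrals.*

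To see this, normalize the measures in (A.2), realize their weak convergence by almost surely convergent random variables [Billingsley (1999), Theorem 6.7], and apply dominated convergence. From Step 3 onward the scale $t$ in $(*)$ is $\varepsilon$.

**Step 2.** We compute the mass lost by translating $R$. Since $\lambda(R-v)=\lambda(R)$,
$$
Q(v):=\mu_f(R)-\mu_f(R-v)=\int_{R\triangle(R-v)}|f-c|.
$$
Let $t=|v|\to0$ with $v/t\to\omega$. If exactly one of $y$ and $y+v$ lies in $R$, the segment between them meets $S$. So $y\in\Lambda(Mt)$ for a fixed $M>\sup_S|\nabla f|$. If $y_n\rightsquigarrow(x,u)$, then $\{f(y_n+v)-c\}/t\to u+\omega^T\nabla f(x)$. Hence $(*)$ gives
$$
\frac{Q(v)}{t^2}\to\int_S\int|u|\,1_{\{u(u+\omega^T\nabla f(x))<0\}}\,du\,\nu(dx)=\tfrac12\omega^T\Gamma\omega.
$$
As $0\le Q\le1$, we conclude that
$$
Q(v)=\tfrac12v^T\Gamma v+o(|v|^2)\ \text{ as }v\to0,\qquad Q(v)\le C|v|^2\ \text{ for all }v.\tag{A.4}
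$$

The function $D(v)=\lambda(R\triangle(R-v))$ is subadditive and equals $2\lambda(R)$ when $|v|>\operatorname{diam}R$. So $D(v)\ge\kappa\min(|v|,1)$, and in particular $Q(v)>0$ for $v\ne0$. By (A.3), $Q(v)\ge t\{D(v)-Ct\}$ for $t\le t_0$. Taking $t$ to be a small multiple of $|v|$ gives $Q(v)\ge\kappa|v|^2$ for small $v$. Thus $\Gamma$ is positive definite.

**Step 3.** We record the properties of $\hat f$ that will be used. Write $g=\hat f-f=e+\xi$, where $e=\mathbb E\hat f-f$. First,
$$
\|e\|_\infty\to0,\qquad\sup_U|e-\varepsilon b_B|=o(\varepsilon),\qquad\int_Re=-cWq\varepsilon+o(\varepsilon).\tag{A.5}
$$
The first assertion follows from uniform continuity. For the second, the remainder in the second-order Taylor expansion of $f(x+v)$ is $o(|v|^2)$ as $v\to0$ and at most $C|v|^2$ for all $v$, uniformly in $x\in U$. Put $v=-H^{1/2}z$, integrate against $K$ and use dominated convergence. The third follows in the same way from (A.4) and the identity
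$$
\int_Re=-\int K(z)Q(H^{1/2}z)\,dz.\tag{A.6}
$$

Next, $\mathbb E\xi(x)^2\le n^{-1}(K_H^2*f)(x)$. Also $\int_R\hat f$ is an average of $n$ independent variables in $[0,1]$, and $n^{-1}=o(s^2)$. Hence
$$
\sup_x\mathbb E\xi(x)^2+\int\mathbb E\xi^2\le C\varepsilon^2,\qquad\mathbb E\Big(\int_R\xi\Big)^2=o(\varepsilon^2).\tag{A.7}
$$

Finally, let $Y_n=(\hat f-c)/\varepsilon$. Suppose that $y_{n,i}\rightsquigarrow(y_i,u_i)$ for finitely many $i$, and that $\rho(H^{-1/2}(y_{n,i}-y_{n,l}))\to\rho_{il}$. Then
$$
\big(Y_n(y_{n,i})\big)_i\Rightarrow\big(u_i+b_B(y_i)+\sigma Z_i\big)_i,\tag{A.8}
$$
where $(Z_i)$ is centered Gaussian with covariances $\rho_{il}$. Indeed, if $y$ and $y'$ are two of the points,
$$
n|H|^{1/2}\operatorname{Cov}\{\hat f(y),\hat f(y')\}=\int K(z)K\big(z+H^{-1/2}(y'-y)\big)f(y-H^{1/2}z)\,dz+O(|H|^{1/2}).
$$
Replacing $f(y-H^{1/2}z)$ by $c$ changes the integral by $o(1)$, by the Cauchy–Schwarz inequality and dominated convergence. Lindeberg's condition holds because $\int K^21_{\{K>\eta(n|H|^{1/2})^{1/2}\}}\to0$ for each $\eta>0$. So $(\xi(y_{n,i})/s)_i\Rightarrow(Z_i)_i$, and (A.8) follows from (A.5).

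Steps 4–7 use only that $\hat f$ is a random density satisfying (A.5), (A.7) and (A.8).

**Step 4.** We bound the error of the threshold and localize the risk. For $0<t\le t_0$, put
$$
E_t=\big\{|g|\ge\tfrac12\max(t,|f-c|)\big\},\qquad N_t=\int_{E_t}(1+\hat f).
$$
On $E_t\cap U$ we have $1+\hat f\le C+|g|\le Cg^2/\max(t,|f-c|)^2$. Moreover $\sup_U\mathbb Eg^2\le C\varepsilon^2$, and by (A.3),
$$
\int_U\max(t,|f-c|)^{-2}=\int_t^\infty2r^{-3}\lambda(U\cap\Lambda(r))\,dr\le C/t.\tag{A.9}
$$
On $E_t\setminus U$ we have $|g|\ge t_0/2$. For $n$ so large that $\|e\|_\infty\le t_0/4$, this gives $|\xi|\ge|g|/2$ and hence $1+\hat f\le C\xi^2$. Therefore
$$
\mathbb EN_t\le C\varepsilon^2/t.\tag{A.10}
$$

Outside $E_t$, the following hold:

- $\hat f\ge c+2t$ implies $f>c+t$;
- $f\ge c-t$ implies $\hat f\ge c-2t$;
- $|f-c|\le t$ implies $\hat f\ge c/2$.

Combining these with (A.3) and $\int_R\hat f=1-\tau+\int_Rg$, we obtain
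$$
\hat\psi(c+2t)\le1-\tau-\kappa t+\Big|\int_Rg\Big|+CN_t,\qquad
\hat\psi(c-2t)\ge1-\tau+\kappa t-\Big|\int_Rg\Big|-CN_t.
$$
So $|\hat c-c|\le2t$ unless $|\int_Rg|+CN_t\ge\kappa t$. Since $\mathbb E(\int_Rg)^2\le C\varepsilon^2$, Markov's inequality gives, for large $n$,
$$
\mathbb P(|\hat c-c|>2t)\le C\varepsilon^2/t^2,\qquad0<t\le t_0.\tag{A.11}
$$

If $x\in\hat R\triangle R$, then $|g(x)|+|\hat c-c|\ge|f(x)-c|$. By (A.5), (A.7) and (A.11),
$$
\mathbb P(x\in\hat R\triangle R)\le C\varepsilon^2/\min(|f(x)-c|,t_0)^2 .
$$
Integrating against $f$ and using (A.9), we find that
$$
\limsup_n\varepsilon^{-1}\,\mathbb E\,\mu_f\big((\hat R\triangle R)\setminus\Lambda(M\varepsilon)\big)\le C/M.\tag{A.12}
$$

**Step 5.** We localize the equation that defines the threshold. Let
$$
\Psi_n(t)=\frac{\hat\psi(c+\varepsilon t)-(1-\tau)}{cW\varepsilon},\qquad
J_{n,M}(t)=\frac1{W\varepsilon}\int_{\Lambda(M\varepsilon)}\big(1_{\{Y_n\ge t\}}-1_R\big).
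$$
The numerator of $\Psi_n(t)$ equals $\int_Rg+\int\hat f\,(1_{\{Y_n\ge t\}}-1_R)$.

Outside $\Lambda(M\varepsilon)\cup E_{M\varepsilon}$, the function $Y_n$ has the sign of $f-c$ and $|Y_n|>M/2$. For $|t|\le M/2$ the last integrand therefore vanishes there. So the last integral differs from $cW\varepsilon J_{n,M}(t)$ by at most
$$
N_{M\varepsilon}+\int_{\Lambda(M\varepsilon)}|\hat f-c|.
$$
For $M\ge1$ this has expectation at most $C\varepsilon/M+CM^2\varepsilon^2$. Also $\int_Rg/(cW\varepsilon)\to-q$ in probability. Thus, for every $\eta>0$,
$$
\lim_{M\to\infty}\limsup_n\mathbb P\Big(\sup_{|t|\le M/2}|\Psi_n(t)+q-J_{n,M}(t)|>\eta\Big)=0.\tag{A.13}
$$

**Step 6.** We prove (A.1) when $d\ge2$, and when $d=1$ and $a=\infty$. For almost every pair $(x,u)$, $(x',u')$, the relations $y_n\rightsquigarrow(x,u)$ and $y_n'\rightsquigarrow(x',u')$ imply
$$
|H^{-1/2}(y_n-y_n')|\to\infty .
$$
This is clear if $x\ne x'$, which covers almost every pair when $d\ge2$, since $\nu$ then has no atoms. If $d=1$, $x=x'=x_j$ and $u\ne u'$, it follows from $|y_n-y_n'|\sim\varepsilon w_j|u-u'|$ and $\varepsilon/h\to\infty$.

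By (A.8), $Y_n(y_n)$ and $Y_n(y_n')$ are then asymptotically independent. For fixed $t$ and almost every $(x,u)$, the limit law has no atom at $t$, even if $\sigma=0$. So $(*)$ gives $\operatorname{Var}J_{n,M}(t)\to0$ and
$$
\mathbb EJ_{n,M}(t)\to\frac1W\int_S\int_{-M}^M\big[\mathbb P\{u+b_B(x)+\sigma Z\ge t\}-1_{\{u\ge0\}}\big]\,du\,\nu(dx).
$$
For any integrable random variable $V$,
$$
\int\big[\mathbb P(u+V\ge0)-1_{\{u\ge0\}}\big]du=\mathbb EV,\qquad\int\big|\mathbb P(u+V\ge0)-1_{\{u\ge0\}}\big|\,du=\mathbb E|V|.\tag{A.14}
$$
Letting $M\to\infty$ in (A.13) shows that $\Psi_n(t)\to\theta-t$ in probability for each $t$. Since $\Psi_n$ is nonincreasing, $(\hat c-c)/\varepsilon\to\theta$ in probability.

Consequently $\mathbb P(y_n\in\hat R)\to\mathbb P(u+\Xi_x\ge0)$ for almost every $(x,u)$, whenever $y_n\rightsquigarrow(x,u)$. Now $(*)$, (A.12) and (A.14) give (A.1).

The events $\{y_n\in\hat R\}$ and $\{y_n'\in\hat R\}$ are also asymptotically independent for almost every pair. By $(*)$, the variance of $\varepsilon^{-1}\mu_f((\hat R\triangle R)\cap\Lambda(M\varepsilon))$ tends to zero. With (A.12), this shows that $\varepsilon^{-1}\mu_f(\hat R\triangle R)\to A$ in $L^1$.

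**Step 7.** We prove (A.1) when $d=1$ and $a<\infty$. The rescaled threshold may now be random in the limit. We avoid solving for it by evaluating $\Psi_n$ at the estimated height of the point to be classified.

For large $n$, the set $\Lambda(M\varepsilon)$ consists of $m$ intervals. Parametrize the $k$th by the solution $y_{n,k}(u)$ near $x_k$ of $f(y)=c+\varepsilon u$, for $|u|\le M$. Then $|y_{n,k}'(u)|/\varepsilon\to w_k$ uniformly. By (A.8), the joint finite-dimensional distributions of $Y_n(y_{n,k}(u))$ converge to those of
$$
Y^{(k)}(u)=u+b_B(x_k)+\sigma G_k(aw_ku).
$$

Fix $j$, $u_0$ and $\eta\ge0$, and write $y_n=y_{n,j}(u_0)$. The variables $J_{n,M}(Y_n(y_n)+\eta)$ are uniformly bounded. Their $l$th moment is a finite sum of integrals over $[-M,M]^l$ of expected products of differences of indicators.

The variable $Y^{(k)}(u)-Y^{(j)}(u_0)-\eta$ is Gaussian with mean $u$ plus a constant, so it has an atom at zero for at most one $u$. The integrands therefore converge almost everywhere, and all moments converge. [For this route from finite-dimensional limits to integral functionals, cf. Cremers and Kadelka (1986).] Thus
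$$
J_{n,M}(Y_n(y_n)+\eta)\Rightarrow\sum_kp_k\int_{-M}^M\big[1_{\{Y^{(k)}(u)\ge Y^{(j)}(u_0)+\eta\}}-1_{\{u\ge0\}}\big]du.
$$
The right side converges in $L^1$ as $M\to\infty$, and $Y_n(y_n)$ is tight. So (A.13) yields
$$
-\Psi_n(Y_n(y_n)+\eta)\Rightarrow V_\eta:=q+\sum_kp_k\int\big[1_{\{u\ge0\}}-1_{\{Y^{(k)}(u)\ge Y^{(j)}(u_0)+\eta\}}\big]du.
$$
By Fubini's theorem, $\{u:Y^{(k)}(u)=Y^{(j)}(u_0)\}$ is almost surely a null set. Hence $V_\eta\downarrow V_0$ almost surely as $\eta\downarrow0$.

The definition of $\hat c$ gives, for $\eta>0$,
$$
\{-\Psi_n(Y_n(y_n))>0\}\subset\{y_n\in\hat R\}\subset\{-\Psi_n(Y_n(y_n)+\eta)\ge0\}.
$$
Applying the portmanteau theorem and letting $\eta\downarrow0$, we get
$$
\mathbb P(V_0>0)\le\liminf_n\mathbb P(y_n\in\hat R)\le\limsup_n\mathbb P(y_n\in\hat R)\le\mathbb P(V_0\ge0).
$$

We claim that $V_0$ has the law of $u_0+\Xi_{x_j}$. If $a=0$, direct integration gives
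$$
V_0=q+u_0+b_B(x_j)+\sigma G_j(0)-\sum_kp_k\{b_B(x_k)+\sigma G_k(0)\}=u_0+\Xi_{x_j}.
$$
If $a>0$, then $\sigma=1$ and $B=0$, and the claim follows by substituting $u+u_0$ for $u$ and using the stationarity and independence of the $G_k$.

Thus $\mathbb P(y_{n,j}(u_0)\in\hat R)\to\mathbb P(u_0+\Xi_{x_j}\ge0)$ for all but countably many $u_0$. Dominated convergence, (A.12) and (A.14) give (A.1).

**Step 8.** We show that $a\mapsto\Delta_j(a)$ is continuous from $[0,\infty]$ to $L^1$. This implies that the approximation in (2.3), divided by $\varepsilon$, tends to $A$. The range $|u|>M$ contributes at most $8/M$ to the $L^1$ norm of (2.2), uniformly in $a$, so we may work on $[-M,M]$.

Let $a'\to a<\infty$. Then $G_k(a'w_ku)\to G_k(aw_ku)$ in $L^2$. For $u\neq0$, the variable $u+G_k(aw_ku)-G_j(0)$ has no atom at zero. So the integrands converge in $L^1$ for each $u\neq0$, and dominated convergence applies.

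Let $a\to\infty$. For distinct nonzero $u$ and $u'$, the vector $(G_k(aw_ku),G_k(aw_ku'),G_j(0))$ converges in law to a standard normal vector. Expanding the square gives
$$
\mathbb E\Big(\int_{-M}^M\big[1_{\{u+G_k(aw_ku)\ge G_j(0)\}}-\Phi(u-G_j(0))\big]du\Big)^2\to0.
$$
Since $\int[1_{\{u\ge0\}}-\Phi(u-z)]\,du=z$, it follows that $\Delta_j(a)\to G_j(0)$ in $L^1$.

It remains to check that $A>0$. If $B\ne0$, then $d\ge2$ or $a=0$, so $\mathbb E\,\Xi_x=\beta_B(x)$. By Step 2,
$$
A\ge c\int\beta_B\,d\nu=\tfrac12\mu_2(K)\operatorname{tr}(B\Gamma)>0 .
$$
If $B=0$, then $\sigma=1$, and only the case $d=1$, $0<a<\infty$ needs an argument. From (2.2),
$$
\mathbb E|\Delta_2(a)-\Delta_1(a)|\ge p_1\int_0^\infty\mathbb P\{G_1(0)\le u+G_1(aw_1u)<G_2(0)\}\,du.
$$
The first inequality inside the probability holds with probability at least $1/2$, and $G_2(0)$ is independent of $G_1$ and unbounded above. So the integral is positive, and $\Delta_1(a)$ and $\Delta_2(a)$ cannot both vanish almost surely. ∎

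### Proof of Theorem 3

(a) By Theorem 1, there is a $\delta_1\in(0,1)$ such that the bounds hold when $s+\operatorname{tr}H\le\delta_1$. As $r_n\le1$, the upper bound holds for all $H$.

We next show that, for each $T<\infty$, the risk is bounded away from zero when $n|H|^{1/2}\le T$ and $n$ is large. Choose a ball $D_1$ about the origin with $\int_{D_1}K\ge1-\tau/2$. The set $\bigcup_i(X_i+H^{1/2}D_1)$ has volume at most $T\lambda(D_1)$ and $\hat f$-mass at least $1-\tau/2$. By (2.1), its intersection with $\{\hat f\le\hat c\}$ has $\hat f$-mass at least $\tau/2$. Hence
$$
\hat c\ge c_0:=\tau/\{2T\lambda(D_1)\}.
$$

Choose a ball $D_2$ with $2\|f\|_\infty\int_{D_2^c}K\le c_0/2$. For any $x$, an observation falls in $x-H^{1/2}D_2$ with probability at most $C_2/n$, where $C_2=T\|f\|_\infty\lambda(D_2)$. For $n\ge2C_2$, no observation falls there with probability at least $\exp(-2C_2)$. Conditionally on this event, $\hat f(x)$ has mean at most $c_0/2$. Thus $\mathbb P(x\notin\hat R)\ge\frac12\exp(-2C_2)$, and
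$$
r_n(H)\ge\tfrac12(1-\tau)\exp(-2C_2).\tag{A.15}
$$
This proves (a) with $\delta=\delta_1/2$, since $\operatorname{tr}H\le\delta$ and $s+\operatorname{tr}H>\delta_1$ imply $s>\delta$.

Now let $f>0$ everywhere and let $\delta$ be arbitrary. If (a) fails, there is a sequence with $n\to\infty$, $\operatorname{tr}H\le\delta$, $s+\operatorname{tr}H>\delta_1$ and $r_n(H)\to0$. By (A.15), $s\to0$. So along a subsequence $H\to H_\infty\ne0$. By (2.1), (A.6), the continuity of $Q$ and Step 2,
$$
\mathbb E\int_{\hat R\setminus R}\hat f\ \ge\ 1-\tau-\mathbb E\int_R\hat f\ \to\ \int K(z)Q(H_\infty^{1/2}z)\,dz>0.
$$
But the left side tends to zero. Indeed, since $H$ is bounded, the expected $\hat f$-mass outside a large ball $D_3$ is uniformly small. On $D_3$ the density $f$ is bounded below, so $\mathbb E\lambda(D_3\cap\hat R\setminus R)\to0$. As $\mathbb E\int\hat f^2\le\|f\|_\infty+s^2/c$, the Cauchy–Schwarz inequality completes the contradiction.

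(b) The function $\gamma(s,b)=\mathbb E|sZ+b|$ is jointly convex, and $\partial\gamma/\partial s=2\phi(b/s)>0$ for $s>0$. The map $B\mapsto|B|^{-1/4}=\exp(-\frac14\log|B|)$ is strictly convex, because $\log|B|$ is strictly concave. The map $B\mapsto\beta_B(x)$ is linear, and $v_x>0$. So the integrand in (2.4) is strictly convex for every $x$, and so is $\mathrm{AR}$.

Since $\gamma(s,b)\ge\max(s\sqrt{2/\pi},\,b)$,
$$
\mathrm{AR}(B)\ge\max\big\{\kappa|B|^{-1/4},\ \tfrac12\mu_2(K)\operatorname{tr}(B\Gamma)\big\}.
$$
As $\Gamma$ is positive definite, the sublevel sets of $\mathrm{AR}$ are compact sets of positive definite matrices. A unique minimizer therefore exists.

(c) By Corollary 2, $n^{2/(d+4)}r_n(n^{-2/(d+4)}B)\to\mathrm{AR}(B)$ uniformly on compact sets of positive definite matrices. In particular $r_n^*=O(n^{-2/(d+4)})$.

If $\operatorname{tr}H_n\le\delta$ and $r_n(H_n)=O(n^{-2/(d+4)})$, then (a) shows that $n^{2/(d+4)}H_n$ has bounded trace and determinant bounded away from zero. It thus stays in such a compact set. Both assertions now follow from (b).

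These arguments are unchanged if $B$ is restricted to diagonal matrices or to multiples of the identity. ∎

### Proof of Theorem 4

Let $h=n^{-1/(d+4)}$, and let $\mathcal B$ be a closed ball of positive definite matrices centered at $B_{\rm opt}$. The loss is at most one. By (3.1), resetting $\hat B$ to $B_{\rm opt}$ whenever $\hat B\notin\mathcal B$ changes the risk by $o(r_n^*)$. So we may assume that $\hat B\in\mathcal B$.

Write $e_B$ and $\xi_B$ for the bias and the centered part of $\hat f_{h^2B}$. Each derivative $\partial_B^\alpha\xi_B$ is a centered kernel estimator with bandwidth $h$ and kernel $\partial_B^\alpha K_B$. By (A3), these kernels are bounded in $L^1$ and $L^2$, uniformly on $\mathcal B$. The variance bounds used for (A.7) therefore apply to each derivative.

For an integer $k>1+d(d+1)/4$, Sobolev's inequality [Adams and Fournier (2003), Theorem 4.12] states that
$$
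\|F\|_{C^1(\mathcal B)}^2\le C\sum_{|\alpha|\le k}\int_{\mathcal B}|\partial^\alpha F|^2 .
$$
Applying it to $B\mapsto\xi_B(x)$ and to $B\mapsto\int_R\xi_B$ gives
$$
\sup_x\mathbb E\|\xi_\cdot(x)\|_{C^1(\mathcal B)}^2+\int\mathbb E\|\xi_\cdot(x)\|^2_{C^1(\mathcal B)}\,dx\le Ch^4,\qquad\mathbb E\Big\|\int_R\xi_\cdot\Big\|_{C^1(\mathcal B)}^2\le\frac Cn.\tag{A.16}
$$

Define $\varepsilon$ and the limiting quantities in the proof of Theorem 1 from the deterministic sequence $h^2B_{\rm opt}$, so that $\varepsilon$ is a constant multiple of $h^2$. Decompose $\hat f_{\hat H}-f=e_{\hat B}+\xi_{\hat B}$. We check the three properties of Step 3.

Property (A.7) follows from (A.16).

The bias expansions in Step 3 are uniform over $\mathcal B$. Hence $\|e_{\hat B}\|_\infty=o(1)$ and $\sup_U|e_{\hat B}|+|\int_Re_{\hat B}|\le C\varepsilon$ with nonrandom bounds, and the last two relations in (A.5) hold in probability. This is all that Steps 4–7 require of (A.5).

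Finally, by (A.16), for any nonrandom $y_n$,
$$
|\xi_{\hat B}(y_n)-\xi_{B_{\rm opt}}(y_n)|\le C\|\hat B-B_{\rm opt}\|\,\|\xi_\cdot(y_n)\|_{C^1(\mathcal B)}=o_p(\varepsilon).
$$
So (A.8) holds with the same limit as for $h^2B_{\rm opt}$.

Steps 4–7 now show that the risks of $\hat H$ and $h^2B_{\rm opt}$, divided by $\varepsilon$, have the same positive limit. The first assertion follows from Theorem 3(c).

We turn to the selector of Section 3.1. Let $T_n=\max_{|\alpha|\le2}\|\partial^\alpha(\tilde f-\mathbb E\tilde f)\|_\infty$. The empirical characteristic function has variance at most $1/n$ at each frequency. If $L^*$ is the Fourier transform of $L$, then Fourier inversion and Minkowski's inequality give
$$
(\mathbb ET_n^2)^{1/2}\le Cn^{-1/2}\int(1+|\omega|^2)|L^*(h_0\omega)|\,d\omega\le Cn^{-1/2}h_0^{-d-2}=Cn^{-1/4}.
$$
Let $\Omega_n=\{T_n\le t_n^2,\ |\tilde c-c|\le t_n^2\}$. By this bound and (A.11),
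$$
\mathbb P(\Omega_n^c)\le C\big(n^{-1/2}+n^{-4/(d+4)}\big)(\log n)^4=o(n^{-2/(d+4)}).
$$
It suffices to show that $\hat B\to B_{\rm opt}$ along every sequence of samples chosen from the events $\Omega_n$.

Along such a sequence $\|\tilde f-f\|_\infty\to0$ and $\sup_U|\tilde f-f|\le t_n^2+Ch_0^2=o(t_n)$. The first two derivatives of $\tilde f$ converge uniformly on $U$ to those of $f$. For every $\eta\in(0,1)$, the band therefore eventually lies between $\Lambda((1-\eta)t_n)$ and $\Lambda((1+\eta)t_n)$. By (A.2), $\tilde\nu\to\nu$ weakly.

When $d=1$, $\tilde f$ is eventually strictly monotone in a fixed neighborhood of each $x_j$. The band then has exactly $m$ components, and their shares of the mass converge to the $p_j$.

It follows that $\widehat{\mathrm{AR}}$ is eventually well defined and strictly convex, and that it converges pointwise to $\mathrm{AR}$. Pointwise convergence of finite convex functions on an open convex set is uniform on compact subsets [Rockafellar (1970), Theorem 10.8]. So, for any small sphere about $B_{\rm opt}$, the values of $\widehat{\mathrm{AR}}$ on the sphere eventually exceed its value at the center. By convexity, its minimizer exists and lies inside the sphere. This proves (3.1). ∎
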